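\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{propos}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title[Duals of disjointly homogeneous spaces]{Duality and complementation problems for disjointly homogeneous rearrangement invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E30, 46B42, 46B70}
\keywords{rearrangement invariant space, disjointly homogeneous lattice, disjointly complemented lattice, dual space, block basis, fundamental function}

\begin{abstract}
We determine which disjoint sequences can occur in the dual of a reflexive disjointly homogeneous rearrangement invariant space on $[0,1]$. Up to equivalence, every unconditional basis of a reflexive space occurs. For $p$-disjointly homogeneous spaces, $1<p<\infty$, an unconditional basis of a space $Y$ occurs if and only if $Y$ is reflexive and every normalized block basis in $Y^*$ has a subsequence dominated by the unit vector basis of $l_p$. In both results the fundamental function can be prescribed. In the second one the space can be taken uniformly $p$-disjointly homogeneous, and either disjointly complemented or not. In particular, a reflexive disjointly homogeneous space need not be disjointly complemented. This answers a question stated by Flores, Hern\'andez and Tradacete.
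\end{abstract}

\maketitle

\section{Introduction}

Following \cite{FTT}, we say that a Banach lattice is {\it disjointly homogeneous} (DH) when for any two normalized disjoint sequences $\{x_n\}$ and $\{y_n\}$ in it there are indices $n_1<n_2<\dots$ such that $\{x_{n_k}\}$ and $\{y_{n_k}\}$ are equivalent. If from every normalized disjoint sequence one can extract a subsequence equivalent to the unit vector basis of $l_p$, the lattice is {\it $p$-disjointly homogeneous} ($p$-DH). Such lattices form a natural setting for theorems on the compactness of powers of strictly singular operators; see \cite{FTT,FHST} and the survey \cite{FHT}. A companion notion comes from \cite{FHSTT}: a lattice is {\it disjointly complemented} (DC) when each of its disjoint sequences has a subsequence with complemented closed span.

Two structural problems were studied in \cite{FHSTT}. The first is whether the dual of a reflexive DH lattice is DH. Counterexamples were found there among Orlicz spaces on $(0,\infty)$ and among sequence lattices. The case of rearrangement invariant (r.i.) spaces on $[0,1]$ was settled by Astashkin \cite[Theorem~2]{A19}, who constructed, for each $1<p<\infty$, a reflexive $p$-DH r.i. space with a non-DH dual. He transferred to $[0,1]$, by interpolation, a sequence lattice from \cite[Theorem~6.7]{FHSTT}. That lattice goes back to Johnson and Odell, and the equivalence constants in its $p$-DH property are not uniformly bounded. Later, in \cite{A21}, he showed that the $p$-DH property is unstable under duality already for Orlicz spaces, and that within this class duality is closely tied to the uniformity of the constants. Earlier, $p$-DH r.i. spaces with an arbitrary nontrivial fundamental function had been obtained in \cite{A15}.

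The second problem is whether a reflexive DH lattice must be DC; see \cite[Section~4]{FHT}. By \cite{FHSTT}, this is so for $p$-convex $p$-DH lattices, and for reflexive r.i. spaces whose duals are also DH. Separable non-reflexive DH lattices are always DC. To our knowledge, the general reflexive case has remained open.

In this paper we describe exactly how badly duality can fail, and we solve the second problem. Theorem~\ref{thDH} states that {\it every} unconditional basis of a reflexive space is equivalent to a disjoint sequence in the dual of a reflexive DH r.i. space on $[0,1]$. For $p$-DH spaces there is precisely one more restriction. By Theorem~\ref{thpDH}, an unconditional basis of a space $Y$ can be realized in this way if and only if $Y$ is reflexive and every normalized block basis in $Y^*$ has a subsequence dominated by the unit vector basis of $l_p$. For instance, if $1/p+1/q=1$, then the dual of a single $p$-DH r.i. space may contain disjoint copies of $l_r$ for all $1<r\le q$, and no other value of $r$ is possible (Corollary~\ref{corlr}).

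In both theorems the fundamental function can be any function compatible with reflexivity. The spaces in Theorem~\ref{thpDH} are {\it uniformly} $p$-DH, so the failure of duality is not caused only by unbounded constants. Moreover, they can be chosen to be DC, and they can also be chosen not to be DC. Thus the second problem has a negative answer even for uniformly $p$-DH r.i. spaces on $[0,1]$ (Corollary~\ref{corDC}).

Section~\ref{transfer} reduces everything to sequence lattices. It adapts the method of \cite{A19} so as to control the fundamental function. The main work lies in the two constructions of Sections~\ref{tree} and~\ref{nonDC}. In the first, the unit ball of a given space is lifted to the branches of a tree. A lifting of this kind was used by Argyros and Raikoftsalis \cite{AR} to represent every separable reflexive space as a quotient of an $l_p$-saturated one. That a space on a tree may behave like $l_p$ along subsequences but not along branches is known from the work of Odell and Schlumprecht \cite{OS}. The theorems are deduced in Section~\ref{results}.

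\section{Preliminaries}\label{prel}

\subsection{Banach lattices and rearrangement invariant spaces}
All spaces are real, and our terminology follows \cite{LT2}. We write $m$ for the Lebesgue measure on $[0,1]$ and $x^*$ for the non-increasing rearrangement of $|x|$. The {\it fundamental function} of an r.i. space $X$ on $[0,1]$ is $\phi_X(t)=\|\chi_{[0,t]}\|_X$.

Let $\Phi$ be the class of positive functions $\varphi$ on $(0,1]$ such that both $\varphi$ and $\tilde\varphi(t):=t/\varphi(t)$ are non-decreasing and tend to $0$ as $t\to0$. We have $\phi_X\in\Phi$ unless $X$ is $L_1$ or $L_\infty$ up to an equivalent norm. In particular, $\phi_X\in\Phi$ for every reflexive r.i. space $X$.

We use Lozanovsky's theorem \cite[Theorem~4.71]{AB}: a Banach lattice is reflexive if and only if it has no sublattice lattice isomorphic to $c_0$ or $l_1$. It implies that $p$-DH lattices are reflexive for $1<p<\infty$.

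\subsection{Bases and upper estimates}
A {\it sequence lattice} will mean a Banach space with a normalized $1$-unconditional basis, ordered coordinatewise. Its elements are identified with their coefficient sequences. A sequence $\{x_i\}$ is {\it $C$-dominated} by $\{y_i\}$ if $\|\sum a_ix_i\|\le C\|\sum a_iy_i\|$ for all finitely supported $(a_i)$. Two sequences are {\it $C$-equivalent} if each is $C$-dominated by the other. Intervals of $\N$ are finite and non-empty, and $I<J$ means $\max I<\min J$.

A sequence lattice $V$ with basis $\{v_n\}$ is {\it $D$-block stable} if, for any intervals $I_1<I_2<\dots$, any two normalized sequences whose $i$th terms are supported in $I_i$ are $D$-equivalent. In this case, whenever $\supp u_i\subset I_i$ and $k_i\in I_i$, all finite sums satisfy
\begin{equation}\label{BS}
D^{-1}\Big\|\sum_i\|u_i\|_Vv_{k_i}\Big\|_V\le\Big\|\sum_iu_i\Big\|_V\le D\Big\|\sum_i\|u_i\|_Vv_{k_i}\Big\|_V .
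\end{equation}
The space $l_p$ is $1$-block stable.

We say that a sequence lattice $Z$ has {\it property $(U_V)$} with constant $C$ if the following holds. For any intervals $I_1<I_2<\dots$ and any $u_i\in Z$ with $\|u_i\|_Z\le1$ and $\supp u_i\subset I_i$, there is an infinite set $M\subset\N$ such that $\{u_i\}_{i\in M}$ is $C$-dominated by $\{v_{\min I_i}\}_{i\in M}$. By unconditionality, it is enough to consider normalized $u_i$. The following lemma records two known results in the form we need.

\begin{lemma}\label{known}
Let $Z$ be a reflexive sequence lattice.

(i) Let $1<p<\infty$. If every normalized block basis in $Z$ has a subsequence dominated by the unit vector basis of $l_p$, then $Z$ has property $(U_{l_p})$.

(ii) $Z$ has property $(U_V)$ for some reflexive block stable sequence lattice $V$.
\end{lemma}

\begin{proof}
Normalized block bases in $Z$ are weakly null, and each normalized weakly null sequence has a subsequence equivalent to a normalized block basis. So (i) follows from the theorem of Knaust and Odell \cite{KO}: if every normalized weakly null sequence in a Banach space has a subsequence dominated by the unit vector basis of $l_p$, then this holds with one constant for all such sequences.

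For (ii) we use the Tsirelson spaces $T_{\alpha,c}$, $1\le\alpha<\omega_1$, $0<c<1$. They are reflexive block stable sequence lattices. Their bases $\{v_n\}$ are $1$-right dominant, that is, a subsequence $\{v_{k_i}\}$ is $1$-dominated by a subsequence $\{v_{n_i}\}$ whenever $k_i\le n_i$ for all $i$ (see \cite{OSZ,FOSZ}).

Since $Z^*$ is separable, the Szlenk index of $Z$ is at most $\omega^{\alpha\omega}$ for some $1\le\alpha<\omega_1$. By \cite[Theorem~1.3]{FOSZ}, there are then $c\in(0,1)$ and $C$ with the following property. Let $u_{n_1,\dots,n_{2l}}$, where $l\in\N$ and $n_1<\dots<n_{2l}$, be normalized vectors in $Z$ which tend weakly to zero in the last index. Then for some $n_1<n_2<\dots$ the sequence $\{u_{n_1,\dots,n_{2l}}\}_l$ is $C$-dominated by $\{v_{n_{2l-1}}\}_l\subset T_{\alpha,c}$. Given normalized $u_i$ supported in $I_i$, we apply this to $u_{n_1,\dots,n_{2l}}:=u_{n_{2l}}$. Since $n_{2l-1}<n_{2l}\le\min I_{n_{2l}}$, right dominance finishes the proof.
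\end{proof}

In Sections~\ref{tree} and~\ref{nonDC} the basis of a sequence lattice will be divided into finite non-empty {\it levels}, indexed by $\N$, and enumerated level by level. A vector {\it lives on} $I\subset\N$ if it is supported in the levels with indices in $I$. Given two block bases, we can pass to a common subsequence so that both $i$th terms live on $I_i$, for some intervals $I_1<I_2<\dots$

\section{Interpolation spaces with a given fundamental function}\label{transfer}

The next proposition is a variant of Propositions~1 and~2 and Theorem~3 of \cite{A19}. We work with the $K$-functional $\int_0^tx^*(s)\,ds$ of the couple $(L_1,L_\infty)$.

\begin{propos}\label{propX}
Let $E$ be a sequence lattice with basis $\{e_k\}$, and let $\varphi\in\Phi$. There is a separable r.i. space $X=X(E,\varphi)$ on $[0,1]$ with $\phi_X=\varphi$ and the following properties.

(i) Every normalized disjoint sequence in $X$ has a subsequence $10$-equivalent to a normalized positive block basis of $\{e_k\}$.

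(ii) The biorthogonal system $\{e_k^*\}$, and hence each of its block bases, is equivalent to a disjoint sequence in $X^*$.

(iii) If every normalized positive block basis of $\{e_k\}$ has a subsequence whose closed span is the range of a positive projection in $E$, then $X$ is DC.

(iv) If $X$ is DC, then every block basis of $\{e_k\}$ has a subsequence whose closed span is complemented in $E$.
\end{propos}

\begin{proof}
Choose $1=s_0>s_1>\dots>0$ such that
$$
\varphi(s_j)\le2^{-j}\varphi(s_{j-1}),\qquad\tilde\varphi(s_j)\le2^{-j}\tilde\varphi(s_{j-1}),\qquad j\ge1.
$$
Then $s_j\le4^{-j}$. For $x\in L_1[0,1]$ and $k\in\N$ put
$$
\|x\|_{(k)}:=\sup_{s_{2k}\le t\le s_{2k-2}}\frac1{\tilde\varphi(t)}\int_0^tx^*(s)\,ds,\qquad Sx:=\big(\|x\|_{(k)}\big)_{k=1}^\infty .
$$
Each $\|\cdot\|_{(k)}$ is an r.i. norm equivalent to the norm of $L_1$. Let $X$ be the set of all $x$ with $Sx\in E$, and let $\|x\|:=\|Sx\|_E$.

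If $\sum\|x_n\|<\infty$, then $\sum|x_n|$ converges in $L_1$ and $S(\sum|x_n|)\le\sum Sx_n\in E$. Hence $X$ is complete. If $x\in X$ and $m(B_n)\to0$, then the vectors $S(x\chi_{B_n})\le Sx$ tend to zero coordinatewise, and therefore in $E$. Hence $X$ is order continuous, and so separable.

Let $m(A)=u\in[s_{2n},s_{2n-2}]$. Then $\|\chi_A\|_{(k)}$ equals $\varphi(u)$ for $k=n$, equals $\varphi(s_{2k-2})$ for $k>n$, and equals $\varphi(u)\tilde\varphi(u)/\tilde\varphi(s_{2k})$ for $k<n$. Therefore
\begin{equation}\label{char}
\Big\|\frac{S\chi_A}{\varphi(u)}-e_n\Big\|_E\le\frac{2\varphi(s_{2n})}{\varphi(u)}+\frac{2\tilde\varphi(u)}{\tilde\varphi(s_{2n-2})}\le4 .
\end{equation}
It follows that the r.i. norm $\|x\|_X:=\max\{\sup_k\|x\|_{(k)},\|x\|/5\}$ has fundamental function $\varphi$. Since $\|x\|/5\le\|x\|_X\le\|x\|$, it is enough to prove (i)--(iv) for the norm $\|\cdot\|$, with the constant $2$ in (i).

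(i) Let $\{x_i\}$ be disjoint and $\|x_i\|=1$. Then $\|x_i\|_{L_1}\le\tilde\varphi(m(\supp x_i))\to0$, so $Sx_i\to0$ coordinatewise. After passing to a subsequence, there are intervals $B_1<B_2<\dots$ such that $f_i:=(Sx_i)\chi_{B_i}$ satisfies $\|Sx_i-f_i\|_E\le2^{-i-1}$. In particular, $3/4\le\|f_i\|_E\le1$. Disjointness and the triangle inequality give
$$
\sum_i|a_i|f_i\le S\Big(\sum_ia_ix_i\Big)\le\sum_i|a_i|Sx_i .
$$
Consequently,
$$
\Big\|\sum_ia_if_i\Big\|_E\le\Big\|\sum_ia_ix_i\Big\|\le\Big\|\sum_ia_if_i\Big\|_E+\frac12\max_i|a_i|\le2\Big\|\sum_ia_if_i\Big\|_E .
$$
Thus $\{x_i\}$ is $2$-equivalent to $\{f_i/\|f_i\|_E\}$.

(iii) We keep this notation. Passing to a further subsequence, we have a bounded projection $Pf=\sum_i\langle f,\xi_i\rangle f_i$ in $E$ with $\xi_i\ge0$ and $\langle f_i,\xi_i\rangle=1$. The formula $\rho_i(x):=\langle S(x\chi_{\supp x_i}),\xi_i\rangle$ defines a seminorm on $X$ with $\rho_i(x_i)\ge1$. By the Hahn--Banach theorem there is a linear functional $\eta_i$ with $\eta_i(x_i)=1$ and $|\eta_i|\le\rho_i$. Then $\eta_i(x_j)=0$ for $j\ne i$, and $\sum_i|\eta_i(x)|f_i\le PSx$. Hence $x\mapsto\sum_i\eta_i(x)x_i$ is a projection onto $[x_i]$ of norm at most $2\|P\|$.

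(ii) and (iv). Take disjoint sets $A_k\subset[0,1]$ with $m(A_k)=s_{2k-1}$, and put
$$
He_k:=\frac{\chi_{A_k}}{\varphi(s_{2k-1})},\qquad Rx:=\sum_k\Big(\frac1{\tilde\varphi(s_{2k-1})}\int_{A_k}x(s)\,ds\Big)e_k .
$$
By \eqref{char}, $\sum_k\|SHe_k-e_k\|_E\le\sum_k6\cdot4^{-k}=2$. So $H$ extends to an operator $E\to X$ of norm at most $3$. Since $|Rx|\le Sx$, the operator $R\colon X\to E$ is bounded, and $RH$ is the identity of $E$. Thus $R^*$ is an isomorphic embedding. It maps $e_k^*$ to a multiple of $\chi_{A_k}$, which proves (ii).

Finally, $H$ maps a block basis $\{f_i\}$ to a disjoint sequence. If $P$ projects $X$ onto $[Hf_i]_{i\in M}$, then $RPH$ projects $E$ onto $[f_i]_{i\in M}$. This proves (iv).
\end{proof}

\section{Lattices with a given disjoint sequence in the dual}\label{tree}

In this section $V$ is a $D$-block stable sequence lattice with basis $\{v_n\}$, and $Z$ is a reflexive sequence lattice with basis $\{z_n\}$ which has property $(U_V)$ with constant $C$. Put
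$$
\cK:=\big\{w\in Z:\ \|w\|_Z\le1\ \text{ and }\ 2^nw(n)\in\{0,1,\dots,2^n\}\ \text{for all }n\big\}.
$$
Since $\{z_n\}$ is boundedly complete, $\cK$ is a compact metrizable space in the topology of coordinatewise convergence.

Let $\cT$ be the set of non-zero finitely supported elements of $\cK$. The {\it level} of $t\in\cT$ is $|t|:=\max\supp t$. The $n$th level is finite and contains $z_n$. We write $s\preceq t$ if $s=t\chi_{[1,|s|]}$.

Let $\{e_t\}$ be the unit vectors of $c_{00}(\cT)$, and define a linear map $Q\colon c_{00}(\cT)\to Z$ by $Qe_t:=z_{|t|}$. For $t\in\cT$ and an interval $I$ put
$$
\sigma(t,I):=\sum_{s\preceq t,\ |s|\in I}t(|s|)\,e_s,\qquad\text{so that}\quad Q\sigma(t,I)=t\chi_I .
$$

Consider operators $L\colon c_{00}(\cT)\to V$ of the form
\begin{equation}\label{L}
Lx=\sum_{j=1}^r\langle x,g_j\rangle v_{k_j},
\end{equation}
where $\Delta_1<\dots<\Delta_r$ are intervals, $k_j\in\Delta_j$, and $g_j\ge0$ lives on $\Delta_j$. We call $L$ {\it admissible} if
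\begin{align}
\langle x,g_j\rangle&\le\|Qx\|_Z&&\text{for all $x\ge0$ and all $j$},\label{A1}\\
\|L\sigma(t,I)\|_V&\le\|t\chi_I\|_Z&&\text{for all $t\in\cT$ and all intervals $I$}.\label{A2}
\end{align}
We say that $L$ is {\it located in} $I$ if all $\Delta_j$ are contained in $I$. By $L_I$ we denote the part of the sum \eqref{L} with $\Delta_j\subset I$. It is admissible whenever $L$ is.

Let $E=E(Z,V)$ be the completion of $c_{00}(\cT)$ under the norm
$$
\|x\|_E:=\sup\big\{\|L|x|\|_V:\ L\text{ is admissible}\big\}.
$$
If $z^*\in Z^*$ is positive, has norm one and is supported in an interval $I$, then $x\mapsto\langle Qx,z^*\rangle v_{\min I}$ is an admissible operator located in $I$. Together with \eqref{A1} and \eqref{A2}, this gives
\begin{equation}\label{basic}
\|Qx\|_Z\le\|x\|_E,\qquad\|e_t\|_E=1,\qquad\|\sigma(t,I)\|_E\le1 .
\end{equation}
In particular, $E$ is a sequence lattice.

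Let $x\ge0$ live on an interval $I$. At most two of the intervals $\Delta_j$ meet $I$ without being contained in it, so $\|Lx\|_V\le\|L_Ix\|_V+2\|Qx\|_Z$ for every admissible $L$. It follows that
\begin{equation}\label{local}
\|Lx\|_V\ge\tfrac14\|x\|_E\quad\text{for some admissible $L$ located in $I$.}
\end{equation}

The next lemma will allow us to add up admissible operators after restricting them to suitable sets.

\begin{lemma}\label{select}
Let $I_1<I_2<\dots$ be intervals, and let $\nu_i$ be a positive measure on $\cT_i:=\{t\in\cT:|t|\in I_i\}$ with total mass in $[1/4,1]$. After passing to a subsequence, there are sets $A_i\subset\cT_i$ with $\nu_i(A_i)\ge1/16$ such that
\begin{equation}\label{lac}
\|t\chi_{I_j}\|_Z\le\tfrac12\|s\chi_{I_i}\|_Z\quad\text{whenever }i<j,\ s\in A_i,\ t\in A_j\text{ and }s\preceq t .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that for every $\eta>0$ there are infinitely many $i$ with $\nu_i\{t:\|t\chi_{I_i}\|_Z\le\eta\}\ge1/8$. We can then choose the subsequence inductively so that, after relabelling, the sets $A_1:=\cT_1$ and
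$$
A_j:=\big\{t\in\cT_j:\ \|t\chi_{I_j}\|_Z\le2^{-1-\max I_{j-1}}\big\},\qquad j\ge2,
$$
satisfy $\nu_j(A_j)\ge1/8$. For $s\in\cT_i$ we have $\|s\chi_{I_i}\|_Z\ge s(|s|)\ge2^{-\max I_i}$, and \eqref{lac} follows.

In the remaining case we regard the $\nu_i$ as measures on $\cK$. There is $\eta>0$ such that the sets
$$
U_i:=\{w\in\cK:\ \|w\chi_{I_i}\|_Z>\eta\}
$$
satisfy $\nu_i(U_i)\ge1/8$ for all large $i$. Passing to a subsequence, we may assume that this holds for all $i$ and that $\nu_i$ converges weak$^*$ to a finite measure $\nu$ on $\cK$.

Every $w\in\cK$ belongs to $Z$, and hence to only finitely many $U_i$. Thus $\nu(U_i)\to0$. Each $U_i$ is both open and closed, so $\nu_j(U_i)\to\nu(U_i)$ as $j\to\infty$. We can therefore pass to a further subsequence for which $\nu_j(U_i)<2^{-i-4}$ whenever $i<j$. Put
$$
A_j:=(\cT_j\cap U_j)\setminus\bigcup_{i<j}U_i .
$$
Then $\nu_j(A_j)\ge1/16$. If $i<j$, $s\in A_i$ and $s\preceq t$, then $t\in U_i$, and so $t\notin A_j$. Hence \eqref{lac} holds vacuously.
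\end{proof}

\begin{propos}\label{propE}
The lattice $E=E(Z,V)$ has the following properties.

(i) The biorthogonal system $\{z_n^*\}\subset Z^*$ is equivalent to a block basis of $\{e_t^*\}\subset E^*$.

(ii) Let $I_1<I_2<\dots$ be intervals, let $m_i:=\min I_i$, and let $x_i\ge0$ be normalized vectors living on $I_i$. There is an infinite set $M\subset\N$ such that $\{x_i\}_{i\in M}$ is equivalent to $\{v_{m_i}\}_{i\in M}$ with constant $D\max\{48,1+2C\}$, and $[x_i]_{i\in M}$ is the range of a positive projection in $E$.
\end{propos}

\begin{proof}
(i) Let $z\in Z$ be positive and finitely supported, with $\|z\|_Z\le1$. Rounding each $z(n)$ down to a multiple of $2^{-n}$, we get $t\in\cT\cup\{0\}$ with $t\le z$ and $\sum_n(z(n)-t(n))\le1$. By \eqref{basic}, both $t$ and $z-t$ are images under $Q$ of vectors of norm at most one. Changing signs on whole levels, we can remove the assumption $z\ge0$. Hence
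$$
\tfrac12\|z^*\|_{Z^*}\le\|Q^*z^*\|_{E^*}\le\|z^*\|_{Z^*},\qquad z^*\in Z^*.
$$
Since $Q^*z_n^*=\sum_{|t|=n}e_t^*$, this proves (i).

(ii) {\it Upper estimate.} By \eqref{basic} and property $(U_V)$, we may assume that $\{Qx_i\}$ is $C$-dominated by $\{v_{m_i}\}$. Let $x=\sum a_ix_i$ and $a=\sum a_iv_{m_i}$ be finite sums with $a_i\ge0$, and let $L$ be an admissible operator \eqref{L}.

The terms of $Lx$ for which $\Delta_j$ is contained in some $I_i$ add up to $\sum_ia_iL_{I_i}x_i$. The vector $L_{I_i}x_i$ is supported in $I_i$ and has norm at most one. By \eqref{BS}, this part of $Lx$ has norm at most $D\|a\|_V$.

Let $j_1<j_2<\dots$ be the remaining indices $j$. Put
$$
J_l:=\{i:\ I_i\cap\Delta_{j_l}\ne\varnothing\},\qquad\Delta_l':=\Delta_{j_l}\cup\bigcup_{i\in J_l}I_i .
$$
Each $\Delta_l'$ is an interval. No $I_i$ meets both $\Delta_{j_l}$ and $\Delta_{j_{l+2}}$, because it would then contain $\Delta_{j_{l+1}}$. Hence $\Delta_l'<\Delta_{l+2}'$. By \eqref{A1},
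$$
\langle x,g_{j_l}\rangle\le\Big\|\sum_{i\in J_l}a_iQx_i\Big\|_Z\le C\Big\|\sum_{i\in J_l}a_iv_{m_i}\Big\|_V .
$$
Applying \eqref{BS} with the intervals $\Delta_l'$, separately for even and odd $l$, we see that the second part of $Lx$ has norm at most $2CD\|a\|_V$. Thus
\begin{equation}\label{upper}
\Big\|\sum_ia_ix_i\Big\|_E\le(1+2C)D\Big\|\sum_ia_iv_{m_i}\Big\|_V .
\end{equation}

{\it Lower estimate and projection.} By \eqref{local}, there are admissible operators $L_i$ located in $I_i$ with $1/4\le\|L_ix_i\|_V\le1$. Compose $L_i$ with a positive norm one functional on $V$ which norms $L_ix_i$. This gives a function $\psi_i\ge0$ living on $I_i$ such that
$$
\tfrac14\le\langle x_i,\psi_i\rangle\le1,\qquad\langle x,\psi_i\rangle\le\|L_ix\|_V\quad\text{for all }x .
$$
We apply Lemma~\ref{select} to the measures $\nu_i(A):=\langle x_i\chi_A,\psi_i\rangle$ and pass to the resulting subsequence.

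We claim that, for every $n$, the operator
$$
L^{(n)}x:=\frac13\sum_{i=1}^nL_i(x\chi_{A_i})
$$
is admissible. It has the form \eqref{L} and satisfies \eqref{A1}. To check \eqref{A2}, fix $t$ and $I$, write $\sigma=\sigma(t,I)$, and consider the indices $i$ with $\sigma\chi_{A_i}\ne0$.

At most one of them has $m_i<\min I$. For that index,
$$
\|L_i(\sigma\chi_{A_i})\|_V\le\|L_i\sigma\|_V\le\|t\chi_I\|_Z .
$$
For each of the others, let $s_i$ be the element of highest level in $A_i\cap\supp\sigma$. Then $\sigma\chi_{A_i}\le\sigma(s_i,I_i)$ and $[m_i,|s_i|]\subset I$. Hence
$$
\|L_i(\sigma\chi_{A_i})\|_V\le\|s_i\chi_{I_i}\|_Z\le\|t\chi_I\|_Z .
$$
These elements $s_i$ form a chain. By \eqref{lac}, each number $\|s_i\chi_{I_i}\|_Z$ is at most half of the preceding one, so their sum is at most $2\|t\chi_I\|_Z$. The claim follows from the triangle inequality.

Put $\xi_i:=\psi_i\chi_{A_i}/\nu_i(A_i)$. Then $\xi_i\ge0$ and $\langle x_j,\xi_i\rangle=\delta_{ij}$. For $x\in c_{00}(\cT)$, the claim and \eqref{BS} give
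$$
\Big\|\sum_i\langle x,\xi_i\rangle v_{m_i}\Big\|_V\le16\Big\|\sum_i\|L_i(|x|\chi_{A_i})\|_V\,v_{m_i}\Big\|_V\le48D\|x\|_E .
$$
Taking $x=\sum a_ix_i$, we obtain the lower estimate. Together with \eqref{upper}, the same inequality shows that $x\mapsto\sum_i\langle x,\xi_i\rangle x_i$ extends to a bounded positive projection of $E$ onto $[x_i]$.
\end{proof}

\section{A $p$-DH lattice which is not DC}\label{nonDC}

Fix $1<p<\infty$, and let $1/p+1/q=1$. Let $\Omega=[0,1]^{\N}$ with the product Lebesgue measure $\mu$. All integrals in this section are taken with respect to $\mu$. For $N,k\in\N$ put
$$
\lambda_N:=N^{-1/(2p)},\qquad\beta_N:=2^{-N-5}N^{-2q},\qquad C_{N,k}:=\{\omega\in\Omega:\ \omega_k<\beta_N\}.
$$
Functions of finitely many coordinates are dense in $L_1(\Omega)$, so
\begin{equation}\label{mix}
\lim_{k\to\infty}\int_{C_{N,k}}f=\beta_N\int_\Omega f,\qquad f\in L_1(\Omega).
\end{equation}

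Let $\mathcal V$ be the vector lattice of finitely supported sequences $x=(x(n))_{n=1}^\infty$ with $x(n)\in L_\infty(\Omega)$. We put $\supp x:=\{n:x(n)\ne0\}$ and $\langle x,\psi\rangle:=\sum_n\int x(n)\psi(n)$. For $I\subset\N$, the restriction of $x$ to $I$ is denoted by $x\chi_I$. For $G\subset\Omega$, we write $x\chi_G:=(x(n)\chi_G)_n$.

Let $W_0$ consist of all $w\ge0$ in $\mathcal V$ which are supported at a single $n$ and satisfy $\int w(n)\le1$. For $N\ge1$, let $W_N$ consist of all $w\ge0$ in $\mathcal V$ such that $1\le|\supp w|\le N$,
$$
\int w(n)\le\lambda_N\quad\text{and}\quad w(n)\le\beta_N^{-N}\quad\text{for all }n,
$$
and
\begin{equation}\label{past}
w(n)=0\ \text{ outside }C_{N,k}\quad\text{whenever }k\in\supp w\text{ and }k<n .
\end{equation}
Put $W:=\bigcup_{N\ge0}W_N$. On $\mathcal V$ we define
\begin{gather*}
\|\psi\|_*:=\sup\Big\{\Big(\sum_{l=1}^r\langle w_l,|\psi|\rangle^q\Big)^{1/q}:\ w_l\in W,\ \supp w_1<\dots<\supp w_r\Big\},\\
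\|x\|_F:=\sup\{\langle x,\psi\rangle:\ \psi\in\mathcal V,\ \|\psi\|_*\le1\}.
\end{gather*}
The first formula is the usual way of forcing a lower $q$-estimate (compare \cite[Section~2]{FOSZ}).

Since $W_0\subset W$, and $\int w(n)\le1$ for all $w\in W$, we have
\begin{equation}\label{sup}
\Big(\sum_n\|\psi(n)\|_\infty^q\Big)^{1/q}\le\|\psi\|_*\le\sum_n\|\psi(n)\|_\infty .
\end{equation}
So both formulas define lattice norms, and $\|x\|_F=\|x(n)\|_{L_1}$ if $\supp x=\{n\}$. Also, $\|w\|_F\le1$ for $w\in W$.

A non-zero restriction of an element of $W$ to a subset of $\N$ belongs to $W$. Hence $\sum_i\|\psi\chi_{I_i}\|_*^q\le\|\psi\|_*^q$ for any intervals $I_1<I_2<\dots$ By H\"older's inequality,
\begin{equation}\label{upperF}
\Big\|\sum_ix_i\Big\|_F\le\Big(\sum_i\|x_i\|_F^p\Big)^{1/p}\quad\text{if }\supp x_1<\supp x_2<\dots
\end{equation}

Let $\Sigma_n$ be the finite algebra generated by the sets $C_{N,k}$ with $N,k\le n$. We define $F=F_p$ as the completion, under $\|\cdot\|_F$, of the set of those $x\in\mathcal V$ for which $x(n)$ is $\Sigma_n$-measurable for every $n$. This is a sequence lattice. The $n$th level of its basis consists of the normalized indicators of the atoms of $\Sigma_n$, placed at the coordinate $n$. Let $\mathbf 1_n\in F$ be the function $\chi_\Omega$ placed at the coordinate $n$.

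\begin{propos}\label{propF}
(i) Every normalized positive block basis in $F$ has a subsequence $40$-equivalent to the unit vector basis of $l_p$.

(ii) No subsequence of the normalized block basis $\{\mathbf 1_n\}$ spans a complemented subspace of $F$.
\end{propos}

\begin{proof}
(i) We may assume that the given vectors $x_i$ are supported in intervals $I_1<I_2<\dots$ In view of \eqref{upperF}, only the lower estimate is needed. Choose $\psi_i\ge0$ in $\mathcal V$, supported in $I_i$, with $\|\psi_i\|_*\le1$ and $\langle x_i,\psi_i\rangle\ge1/2$. The functions
$$
f_i:=\sum_nx_i(n)\psi_i(n)
$$
are non-negative and satisfy $1/2\le\int f_i\le1$.

We shall pass to a subsequence, again indexed by $\N$, which has the following property.

\smallskip
{\it $(\ast)$ For every finitely supported sequence $b=(b_i)\ge0$ there are measurable sets $G_i\subset\Omega$ with $\int_{G_i}f_i\ge1/8$ such that $\psi:=\sum_ib_i\psi_i\chi_{G_i}$ satisfies}
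\begin{equation}\label{key}
\langle w,\psi\rangle\le2\|b\chi_{J(w)}\|_q,\qquad w\in W.
\end{equation}
Here $J(w)$ is the set of those $i$ for which $I_i$ meets $[\min\supp w,\max\supp w]$. Note that the sets $G_i$ are allowed to depend on $b$.
\smallskip

Let us first show that $(\ast)$ suffices. Take $w_1,\dots,w_r\in W$ with successive supports. Since $\|\psi_i\|_*\le1$, the terms of $\sum_l\langle w_l,\psi\rangle^q$ with $|J(w_l)|\le1$ add up to at most $\|b\|_q^q$. Each $i$ belongs to at most two of the sets $J(w_l)$ with $|J(w_l)|\ge2$. So, by \eqref{key}, the other terms add up to at most $2^{q+1}\|b\|_q^q$. Hence $\|\psi\|_*\le5\|b\|_q$. Given a finitely supported $a=(a_i)\ge0$, choose $b\ge0$ with $\|b\|_q=1$ and $\sum a_ib_i=\|a\|_p$. Then
$$
\Big\|\sum_ia_ix_i\Big\|_F\ge\frac15\sum_ia_ib_i\int_{G_i}f_i\ge\frac1{40}\|a\|_p .
$$

It remains to obtain $(\ast)$. For $w\in W_0$, inequality \eqref{key} holds whatever the sets $G_i$ are. To deal with $W_N$, $N\ge1$, we distinguish two cases.

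\smallskip
{\it Case 1: for every $K>0$ there are infinitely many $i$ with $\int_{\{f_i>K\}}f_i\ge1/4$.}
Passing to a subsequence, we find sets $G_i$ with $\mu(G_i)\to0$ and $\int_{G_i}f_i\ge1/4$. By \eqref{sup} and the definition of $W_N$,
$$
\gamma(i,N):=\sup_{w\in W_N}\langle w,\psi_i\chi_{G_i}\rangle\le\min\big\{1,\ N\beta_N^{-N}\mu(G_i),\ \lambda_N|I_i|\big\}.
$$
So $\gamma(i,N)$ tends to zero in each variable when the other is fixed. We can therefore choose inductively a further subsequence and integers $0=N_0<N_1<\dots$ such that $\gamma(i,N)\le2^{-i}$ unless $N_{i-1}<N\le N_i$. Then $\sum_i\gamma(i,N)\le2$ for every $N$, and \eqref{key} follows.

\smallskip
{\it Case 2: Case 1 does not occur.}
Then there is $K>0$ such that $f_i':=f_i\chi_{\{f_i\le K\}}$ satisfies $\int f_i'\ge1/4$ for all large $i$. We may assume that this holds for all $i$, and that $f_i'$ converges weak$^*$ in $L_\infty(\Omega)$ to a function $f$. Clearly, $\int f\le1$. Choose $N_*$ with
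$$
K\sum_{N>N_*}N^{2q}\beta_N\le\frac1{16}.
$$
By \eqref{mix}, after discarding finitely many terms we have $\int_{C_{N,k}}f<2\beta_N$ for all $N\le N_*$ and $k\ge\min I_1$. Using the weak$^*$ convergence, we pass to a further subsequence such that
\begin{equation}\label{small}
\int_{C_{N,k}}f_i'<2\beta_N\quad\text{whenever }N\le N_*,\ k\in I_j\text{ and }j<i .
\end{equation}

Now let $b$ be given. For $k\in I_j$ put $\pi(k):=b_j\|\psi_j(k)\|_\infty$. By \eqref{sup},
\begin{equation}\label{pi}
\sum_{k\in I_j}\pi(k)^q\le b_j^q .
\end{equation}
For $i,N\in\N$ define
$$
P(i,N):=\bigcup_{j<i}\Big\{k\in I_j:\ \min\{\pi(k),b_i\}>\frac1N\|b\chi_{[j,i]}\|_q\Big\}.
$$
Then $|P(i,N)|\le N^{2q}$. Indeed, suppose that this set is non-empty, and let $j_0$ be the least index for which it meets $I_{j_0}$. Then $b_i>0$, and each $k\in P(i,N)$ satisfies $\pi(k)>b_i/N$. By \eqref{pi},
$$
|P(i,N)|\,(b_i/N)^q\le\|b\chi_{[j_0,i]}\|_q^q<(Nb_i)^q ,
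$$
which is the asserted bound.

Put
$$
G_i:=\{f_i\le K\}\setminus\bigcup_{N=1}^\infty\ \bigcup_{k\in P(i,N)}C_{N,k}.
$$
We use \eqref{small} for $N\le N_*$ and the bound $f_i'\le K$ for $N>N_*$. This gives
$$
\int_{G_i}f_i\ge\frac14-2\sum_{N\le N_*}N^{2q}\beta_N-K\sum_{N>N_*}N^{2q}\beta_N\ge\frac18 .
$$

To prove \eqref{key}, let $w\in W_N$ and $B:=\|b\chi_{J(w)}\|_q$. Call a coordinate $n\in\supp w\cap\bigcup_iI_i$ {\it large} if $\pi(n)>B/N$. Each of the other coordinates of $\supp w$ contributes at most $B/N$ to $\langle w,\psi\rangle$, so together they contribute at most $B$.

Suppose that there are large coordinates, and let $k\in I_j$ be the first of them. All coordinates in $I_j$ together contribute at most $b_j\langle w,\psi_j\rangle\le B$. Let $n\in I_i$ be a large coordinate with $i>j$. Then $[j,i]\subset J(w)$, and both $\pi(k)$ and $b_i\ge\pi(n)$ exceed $B/N$. Hence $k\in P(i,N)$, and so $G_i\cap C_{N,k}=\varnothing$. By \eqref{past}, the contribution of $n$ is zero. Thus $\langle w,\psi\rangle\le2B$. This proves $(\ast)$, and with it (i).

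\smallskip
(ii) Suppose that $[\mathbf 1_n]_{n\in M}$ is complemented for some infinite $M\subset\N$. By unconditionality the same is true for every infinite subset of $M$. So, by (i), we may assume that there is a bounded operator $T\colon F\to l_p(M)$ which maps $\mathbf 1_n$ to the $n$th unit vector for each $n\in M$.

The $n$th level of $F$ spans an isometric copy of $L_1(\Omega,\Sigma_n,\mu)$. Hence there are $\Sigma_n$-measurable functions $g_n$, $n\in M$, such that
$$
\big(T(x\chi_{\{n\}})\big)_n=\int x(n)g_n,\qquad\|g_n\|_\infty\le\|T\|,\qquad\int g_n=1 .
$$
Let $x\in F$ have finite support $A\subset M$. The vector $(\int x(n)g_n)_{n\in A}$ is the average, over all choices of signs $(\varepsilon_k)_{k\in A}$, of the vectors $\big(\varepsilon_n(T\sum_{k\in A}\varepsilon_kx\chi_{\{k\}})_n\big)_{n\in A}$. Therefore
\begin{equation}\label{diag}
\Big(\sum_{n\in A}\Big|\int x(n)g_n\Big|^p\Big)^{1/p}\le\|T\|\,\|x\|_F .
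\end{equation}
Along an infinite set $M'\subset M$, the functions $g_n$ converge weak$^*$ to some $g\in L_\infty(\Omega)$ with $\int g=1$.

Fix $N$. We choose inductively $n_1<\dots<n_N$ in $M'$, with $n_1\ge N$, so that the functions
$$
h_1:=1,\qquad h_{l+1}:=\beta_N^{-1}h_l\chi_{C_{N,n_l}}
$$
satisfy $\int h_lg>1/2$ and $\int h_lg_{n_l}>1/2$ for $l\le N$. This is possible. Indeed, $\int h_1g=1$. If $\int h_lg>1/2$, then for all large $n\in M'$ we have $\int h_lg_n>1/2$ and, by \eqref{mix}, also $\beta_N^{-1}\int_{C_{N,n}}h_lg>1/2$.

Each $h_l$ is $\Sigma_{n_l}$-measurable, $\int h_l=1$ and $h_l\le\beta_N^{-N}$. Define $w$ by $w(n_l):=\lambda_Nh_l$ for $l\le N$, and $w(n):=0$ for all other $n$. Then $w\in W_N\cap F$, so $\|w\|_F\le1$. By \eqref{diag},
$$
\|T\|\ge\tfrac12\lambda_NN^{1/p}=\tfrac12N^{1/(2p)} .
$$
Since $N$ is arbitrary, this is a contradiction.
\end{proof}

\section{Duals and DC properties of DH r.i. spaces}\label{results}

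\begin{defin}[cf.\ \cite{FHSTT,A21}]
A Banach lattice is {\it uniformly $p$-DH} if there is a constant $C$ such that each of its normalized disjoint sequences has a subsequence $C$-equivalent to the unit vector basis of $l_p$.
\end{defin}

A normalized disjoint sequence is a $1$-unconditional basis of its closed span, and every normalized unconditional basis becomes $1$-unconditional under an equivalent norm. So nothing is lost by stating the next two theorems for sequence lattices $Y$.

\begin{theorem}\label{thDH}
Let $\varphi\in\Phi$, and let $Y$ be a sequence lattice with basis $\{y_n\}$. Then (a) and (b) below are equivalent.

(a) $Y$ is reflexive.

(b) There is a reflexive r.i. space $X$ on $[0,1]$ with $\phi_X=\varphi$, which is DH and DC, such that $\{y_n\}$ is equivalent to a disjoint sequence in $X^*$.
\end{theorem}

\begin{proof}
A subspace of a reflexive space is reflexive, so (b) implies (a).

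Assume (a), and put $Z:=Y^*$ and $z_n:=y_n^*$. By Lemma~\ref{known}(ii), $Z$ has property $(U_V)$ for some reflexive block stable $V$. Let $X:=X(E(Z,V),\varphi)$. By Propositions~\ref{propE}(i) and~\ref{propX}(ii), the basis $\{y_n\}$ is equivalent to a disjoint sequence in $X^*$. By Propositions~\ref{propE}(ii) and~\ref{propX}(iii), the space $X$ is DC.

Take two normalized disjoint sequences in $X$. Applying Proposition~\ref{propX}(i) twice, we pass to a common subsequence along which they are equivalent to normalized positive block bases $\{f_i\}$ and $\{f_i'\}$ in $E(Z,V)$. We may also assume that $f_i$ and $f_i'$ both live on $I_i$, where $I_1<I_2<\dots$ Applying Proposition~\ref{propE}(ii) twice, we find an infinite set $M$ such that $\{f_i\}_{i\in M}$ and $\{f_i'\}_{i\in M}$ are both equivalent to $\{v_{\min I_i}\}_{i\in M}$. Hence $X$ is DH.

This argument also shows that every normalized disjoint sequence in $X$ has a subsequence with reflexive span. By Lozanovsky's theorem, $X$ is reflexive.
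\end{proof}

We now come to the result which strengthens \cite[Theorem~2]{A19}.

\begin{theorem}\label{thpDH}
Let $1<p<\infty$, let $\varphi\in\Phi$, and let $Y$ be a sequence lattice with basis $\{y_n\}$. Then (a)--(d) below are equivalent.

(a) $\{y_n\}$ is equivalent to a disjoint sequence in the dual of some $p$-DH Banach lattice.

(b) $Y$ is reflexive, and every normalized block basis of $\{y_n^*\}$ has a subsequence dominated by the unit vector basis of $l_p$.

(c) There is a reflexive uniformly $p$-DH r.i. space $X$ on $[0,1]$ with $\phi_X=\varphi$, which is DC, such that $\{y_n\}$ is equivalent to a disjoint sequence in $X^*$.

(d) There is a reflexive uniformly $p$-DH r.i. space $X$ on $[0,1]$ with $\phi_X=\varphi$, which is not DC, such that $\{y_n\}$ is equivalent to a disjoint sequence in $X^*$.
\end{theorem}

\begin{proof}
Each of (c) and (d) trivially implies (a).

$(a)\Rightarrow(b)$. Let $G$ be a $p$-DH Banach lattice, and let $U\colon Y\to G^*$ be an isomorphic embedding such that the vectors $Uy_n$ are disjoint. The lattice $G$ is reflexive. Hence $Y$ is reflexive and $U^*$ maps $G=G^{**}$ onto $Y^*$.

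Let $\{u_i\}$ be a normalized block basis of $\{y_n^*\}$, and choose a bounded sequence $\{x_i\}\subset G$ with $U^*x_i=u_i$. Let $P_i$ be the band projection of $G^*$ onto the band generated by $\{Uy_n:n\in\supp u_i\}$. The adjoints $P_i^*$ are band projections in $G$ with $P_i^*P_j^*=0$ for $i\ne j$. So the vectors $P_i^*x_i$ are disjoint.

Since $P_iUy_n$ equals $Uy_n$ for $n\in\supp u_i$ and vanishes for all other $n$, we have $U^*P_i^*x_i=u_i$. In particular, the norms of $P_i^*x_i$ are bounded and bounded away from zero. Hence a subsequence of $\{P_i^*x_i\}$ is equivalent to the unit vector basis of $l_p$. Its image under $U^*$ is the required subsequence of $\{u_i\}$.

$(b)\Rightarrow(c)$. By Lemma~\ref{known}(i), $Z:=Y^*$ has property $(U_{l_p})$. Put $E:=E(Z,l_p)$ and $X:=X(E,\varphi)$. By Propositions~\ref{propE}(ii) and~\ref{propX}(i), $X$ is uniformly $p$-DH, and hence reflexive. The other two properties follow as in the proof of Theorem~\ref{thDH}.

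$(b)\Rightarrow(d)$. With the same $E$, consider the sequence lattice $E\oplus F_p$ with the maximum norm. Its $n$th level is the union of the $n$th levels of the two summands. Put $X:=X(E\oplus F_p,\varphi)$. As before, $\{y_n\}$ is equivalent to a disjoint sequence in $X^*$.

Take a normalized positive block basis in $E\oplus F_p$. After passing to a subsequence, one of its two components has norm one for all indices, and the other is either always zero or never zero. We apply Propositions~\ref{propE}(ii) and~\ref{propF}(i) to the normalized non-zero components. This gives a subsequence equivalent to the unit vector basis of $l_p$, with a constant independent of the block basis. By Proposition~\ref{propX}(i), $X$ is uniformly $p$-DH, and hence reflexive.

If $X$ were DC, then by Proposition~\ref{propX}(iv) some subsequence of $\{\mathbf 1_n\}$ would span a complemented subspace of $E\oplus F_p$, and hence of $F_p$. This contradicts Proposition~\ref{propF}(ii).
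\end{proof}

Condition (b) holds, for example, when $Y^*=l_p$. We thus obtain a negative answer to the question in \cite[Section~4]{FHT}.

\begin{corollary}\label{corDC}
For every $1<p<\infty$ and $\varphi\in\Phi$ there is a reflexive uniformly $p$-DH r.i. space on $[0,1]$ with fundamental function $\varphi$ which is not DC.
\end{corollary}

\begin{corollary}\label{corlr}
Let $1<p<\infty$, $1/p+1/q=1$ and $\varphi\in\Phi$. There is a reflexive uniformly $p$-DH r.i. space $X$ on $[0,1]$ with $\phi_X=\varphi$ such that, for every $1<r\le q$, the dual $X^*$ contains a disjoint sequence equivalent to the unit vector basis of $l_r$. In particular, $X^*$ is not DH. The space $X$ can be chosen to be DC or not to be DC. For $r=1$ and for $r>q$, the dual of a $p$-DH Banach lattice never contains such a sequence.
\end{corollary}

\begin{proof}
The space $Y=l_r$ satisfies condition (b) of Theorem~\ref{thpDH} exactly when $1<r\le q$. This gives the last assertion. It remains to find one space $Y$ satisfying (b) whose basis has subsequences equivalent to the bases of all these spaces $l_r$.

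For $j\in\N$ let $\{p_{j,n}\}_{n=1}^\infty$ be a dense sequence in $[p,p+j]$. Let $Z_j$ be the Nakano sequence space with the modular $\rho_j(a)=\sum_n|a_n|^{p_{j,n}}$ and the Luxemburg norm. The modular is additive on disjoint vectors, and
$$
\|a\|^{p+j}\le\rho_j(a)\le\|a\|^p\quad\text{if }\|a\|\le1 .
$$
So $Z_j$ satisfies an upper $p$-estimate and a lower $(p+j)$-estimate, both with constant one. In particular, it is reflexive. Consequently, $Z:=(\sum_j\oplus Z_j)_{l_p}$ is reflexive and satisfies an upper $p$-estimate. Thus $Y:=Z^*$ satisfies (b).

Let $1<r\le q$, and let $s\in[p,\infty)$ be the conjugate exponent of $r$. Choose $j$ and $n_1<n_2<\dots$ with $|p_{j,n_k}-s|\le1/k$. If $2^{-k}\le|a_k|\le1$, then $|a_k|^{p_{j,n_k}}$ and $|a_k|^s$ differ by a factor of at most $2$. Hence the series $\sum_k|a_k|^{p_{j,n_k}}$ and $\sum_k|a_k|^s$ converge for the same sequences $(a_k)$. So the corresponding subsequence of the basis of $Z$ is equivalent to the unit vector basis of $l_s$. Its biorthogonal sequence in $Y$ is equivalent to the unit vector basis of $l_r$.
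\end{proof}

\begin{remark}
In both sequence lattices constructed above, each level spans an isometric copy of some $l_1^n$, and these dimensions are unbounded. Hence the r.i. spaces obtained here are not super-reflexive. We do not know whether a super-reflexive $p$-DH lattice must be DC, or whether a super-reflexive uniformly $p$-DH lattice must have a DH dual.
\end{remark}

\begin{remark}
Every r.i. space on $[0,1]$ contains complemented disjoint sequences, namely sequences of indicators. Thus Corollary~\ref{corDC} does not settle another question from \cite[Section~4]{FHT}, whether every reflexive Banach lattice contains at least one complemented positive disjoint sequence.
\end{remark}

\end{document}
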